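\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Cyclic Codes With Highly Divisible Weights Come From Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many $p$-ary cyclic codes with few weights are built from the exponents $(p^{2k}+1)/2$, and their weights are computed with quadratic forms. This paper proves a converse. Let $p$ and all prime factors of $m$ exceed a certain absolute constant. Consider a cyclic code of length $p^m-1$ with any number of exponents, each congruent to $1$ modulo $p-1$. Its weights are all divisible by $p^{(m-1)/2}$ if and only if, up to equivalence, every exponent has the form $(p^{2k}+1)/2$. It follows that over these fields every decimation of an m-sequence with three-valued cross-correlation is equivalent to some $(p^{2k}+1)/(p^{2l}+1)$.
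\end{abstract}

\section{Introduction}

A linear code of length $n$ over $\gf_p$ is a subspace of $\gf_p^n$, and its weight distribution records how many codewords have each Hamming weight. The code is cyclic if it is invariant under the cyclic shift. A cyclic code of length $p^m-1$ is specified by a set of exponents, and its weights are given by exponential sums over $\gf_{p^m}$. For two exponents $1$ and $d$ with $d$ coprime to $p^m-1$, these sums also give the cross-correlation between an m-sequence and its decimation by $d$.

Codes with few weights are rare. For odd $p$ and $m$, Trachtenberg \cite{Tra} obtained three weights from $d=(p^{2k}+1)/2$ and from $d=p^{2k}-p^k+1$; see also \cite{Hel}. For $p\ge5$ no other three-valued decimations are known \cite{Survey}. Zhou, Ding, Luo and Zhang \cite{ZDLZ} obtained five weights from the exponents $1$, $(p^{2k}+1)/2$ and $(p^{4k}+1)/2$, and Schmidt \cite{Sch} treated longer progressions. In each case a substitution turns the codewords into quadratic forms, so that all weights are divisible by $p^{(m-1)/2}$. It is a long-standing question whether there are constructions of any other kind.

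Little is known in the converse direction. D.~Katz \cite{Katz12,Katz15} proved that a three-valued decimation always has this divisibility when $m$ is odd. Divisibility is equivalent to an inequality between digit sums \cite{McE}. Leander and Langevin \cite{LL} used that inequality in a computer search for $p=2$, and Beierle and Beyne \cite{BB} used a similar one for planar monomials. N.~Katz and Tiep \cite{KT} classified the fixed exponents whose sums are divisible by the square root of the field size over \emph{every} extension field, using the classification of finite simple groups; see also \cite{RL}. Their theorem does not apply to a single field, where the exponents may be as large as the field.

The aim of this paper is a classification over single fields. We show that divisibility by $p^{(m-1)/2}$ forces the quadratic-form construction, for any number of exponents, once $p$ and the prime factors of $m$ exceed an absolute constant (Theorem \ref{main}). In particular, for each large $p$ the result covers all large prime degrees $m$. It leaves fewer than $m^2$ candidates, up to equivalence, for three-valued decimations (Corollary \ref{three}).

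Section \ref{sec-code} introduces the codes, and Section \ref{sec-prelim} collects the tools. Section \ref{sec-main} contains the classification. Section \ref{sec-end} lists what remains open. The two longest proofs are in the appendices.

\section{The family of cyclic codes}\label{sec-code}

Let $p$ be an odd prime, $m>1$ an odd integer, $q=p^m$ and $N=q-1$. Let $\pi$ generate $\gf_q^*$, and let $\tr$ be the absolute trace. Write $e(y)=\exp(2\pi\sqrt{-1}\,y)$ and $\psi(x)=e(\tr(x)/p)$. Let $D\subseteq\Z/N$ be a nonempty set of exponents, each congruent to $1$ modulo $p-1$. The cyclic code $\C_D$ consists of the words
$$
{\bf c}_\Delta=\Big(\tr\sum_{d\in D}\delta_d\pi^{id}\Big)_{i=0}^{N-1},\qquad \Delta=(\delta_d)\in\gf_q^D .
$$
As in \cite{ZDLZ}, the weight of ${\bf c}_\Delta$ is $(p-1)(q-S_\Delta)/p$, where
$$
S_\Delta=\sum_{x\in\gf_q}\psi\Big(\sum_{d\in D}\delta_dx^d\Big).
$$
We call $D$ \emph{divisible} if $p^{(m-1)/2}$ divides every weight, that is, if $p^{(m+1)/2}$ divides every $S_\Delta$. This property passes to subsets. It is preserved when $D$ is multiplied by a unit congruent to $1$ modulo $p-1$, since that only permutes the coordinates.

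Put $e_k=(p^{2k}+1)/2$. We call $D$ \emph{quadratic} if there is a unit $u$ of $\Z/N$ such that every element of $D$ has the form $up^ie_k$.

Since $m$ is odd, $\gcd(p^a+1,N)=2$ for every $a$, and a residue congruent to $1$ modulo $p-1$ is determined by its double. Also, each $e_k$ is a unit congruent to $1$ modulo $p-1$, and each residue modulo $m$ has an even representative. Hence $D$ is quadratic if there is one $a$ such that every $d\in D$ satisfies
\begin{equation}\label{quad}
d(p^a+1)\equiv p^b+p^c\pmod N\quad\mbox{for some } b,c .
\end{equation}

\section{Mathematical foundations}\label{sec-prelim}

\subsection{Exponential sums}

\begin{lemma}[\cite{Tra}, \cite{ZDLZ}]\label{forms}
If $D$ is quadratic, then each $S_\Delta$ is $0$ or $\pm p^{m-r/2}$ with $r$ even and $0\le r<m$. In particular, $D$ is divisible.
\end{lemma}

Let $\T=\R/\Z$, and let $\{y\}\in[0,1)$ be the fractional part. For $j\in\Z/N$ put
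$$
\theta(j)=(p^rj/N)_{r\in\Z/m}\in\T^m,\qquad w(j)=\sum_r\{\theta_r(j)\}.
$$
Then $(p-1)w(j)$ is the base-$p$ digit sum of the least residue of $j$. By choosing the digits, we can approximate any point of $\T^m$ by some $\theta(j)$ to within $1/p$ in each coordinate.

\begin{lemma}\label{digits}
Let $D$ be divisible. Then its elements are units. If $d_0,\dots,d_t\in D$ and $d_0j_0\equiv d_1j_1+\dots+d_tj_t$, then
\begin{equation}\label{dig}
w(j_0)-w(j_1)-\dots-w(j_t)\le m/2 .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\sum d_ik_i\equiv0$, where the $k_i$ are nonzero. Let $\omega$ be the Teichm\"uller character, and let $G$ denote the Gauss sum. Then
$$
\sum_{\delta_i\in\gf_q^*}\ \prod_i\omega^{-k_i}(\delta_i)\sum_x\psi\Big(\sum_i\delta_ix^{d_i}\Big)=N\prod_iG(\omega^{-k_i}).
$$
By Stickelberger's theorem, $G(\omega^{-k})$ has $p$-adic valuation $w(k)$. So $\sum w(k_i)\ge(m+1)/2$. Since $w(k)+w(-k)=m$ for $k\ne0$, both claims follow.
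\end{proof}

\begin{lemma}\label{nearlin}
Let $\{1,d\}$ be divisible, and let $h$ be the additive order of $d-p^a$ in $\Z/N$. If $p$ is large enough and $h\le q^{1/10}$, then $h=1$.
\end{lemma}
\begin{proof}
We may take $a=0$. Suppose that $h>1$. The map $x\mapsto x^{d-1}$ sends $\gf_q^*$ onto the group $\mu_h$ of $h$-th roots of unity. Choose a preimage $g_\zeta$ of each $\zeta\in\mu_h$. For $u\notin\mu_h$,
$$
S(u):=\sum_x\psi(x^d-ux)=\frac1h\sum_{\zeta\in\mu_h}\ \sum_{\chi^h=1,\ \chi\neq1}G(\chi)\,\bar\chi\big(g_\zeta(\zeta-u)\big).
$$
Expand $|S(u)|^2$ and $S(u)^4$, and sum over $u\notin\mu_h$. By Weil's bound \cite[Theorem 5.41]{LN}, each resulting character sum is $O(\sqrt q)$ unless the characters attached to each $\zeta$ multiply to $1$. There are $h(h-1)$ such terms in the first expansion and at most $4h^4$ in the second. Hence
$$
\sum_uS(u)^2\ge(\tfrac12-o(1))q^2,\qquad \sum_uS(u)^4\le(4+o(1))q^3 .
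$$
Divisibility gives $S(u)^4\ge pq\,S(u)^2$, which is a contradiction for large $p$.
\end{proof}

\subsection{Passing to a limit}

The main theorem is proved by compactness. We consider a sequence of triples $(p,m,D)$, with $D$ divisible, along which $p$ and the least prime factor of $m$ tend to infinity. The index is suppressed. All limits are taken along a fixed nonprincipal ultrafilter, and a statement is said to hold if it holds on a set of indices in that ultrafilter.

Let $\Gamma$ be the ultraproduct of the groups $\Z/m$. It is torsion-free. An element of $\Z[\Gamma]$ is a finite sum $F=\sum F_gx^g$, with fixed coefficients and with exponents that may depend on the index. It has a value $F(p)\in\Z/N$, and it acts on sequences by $(F\xi)_r=\sum_gF_g\xi_{r+g}$. Thus $\theta(F(p)j)=F\theta(j)$.

Fix $d_0,\dots,d_t\in D$, where $t$ is $1$ or $2$. Let $L$ be the group of all points
$$
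(\phi^1,\dots,\phi^t,y)=(\theta(j_1),\dots,\theta(j_t),\theta(j_0))\quad\mbox{with}\quad d_0j_0\equiv\textstyle\sum_{i\ge1}d_ij_i .
$$
A random point of $(\T^m)^{t+1}$ is \emph{admissible} if its expected $\ell^1$ distance to $L$ is $o(m)$. Sums and differences of admissible points are admissible. Taking the $j_i$ to be multiples of $N/(p-1)$ shows that each constant point $(s_1,\dots,s_t,\sum s_i)$ is admissible.

\begin{lemma}\label{limit}
Let $(\Phi^1,\dots,\Phi^t,Y)$ be the limit in law of the $r$-th coordinates of an admissible point, where $r$ is uniform in $\Z/m$. Then
\begin{equation}\label{lim}
\E\{Y\}-\textstyle\sum_i\E\{\Phi^i\}\le1/2 .
\end{equation}
\end{lemma}
\begin{proof}
Add the constant point $(s,\dots,s,ts)$. For all but countably many $s$, no limit variable then has an atom at $0$, so (\ref{dig}) passes to the limit. Now let $s\downarrow0$, using the right continuity of $\{\cdot\}$.
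\end{proof}

A \emph{relation} for $(d_0,d_i)$ is a pair $(A,B)\in\Z[\Gamma]^2$ with $d_0A(p)\equiv d_iB(p)$.

\begin{lemma}\label{rel}
Let $0\ne F\in\Z[\Gamma]$.
\begin{enumerate}
\item We have $F(p)\ne0$ and $\gcd(F(p),N)=q^{o(1)}$.
\item If $(FA,FB)$ is a relation for $(d_0,d_i)$ and $\tau\in\R^m$ is any random vector, then the point with $\phi^i=B\tau$, $y=A\tau$ and all other blocks zero is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficients of $F$ are less than $p-1$ in size, so $F(p)\ne0$.

Let $\Gamma'\cong\Z^k$ contain the support of $F$. The characters of $\Z/m$ become equidistributed in the dual torus of $\Gamma'$, where the zero set of $F$ is closed and null. So $F$ vanishes at only $o(m)$ characters of $\Z/m$.

Write $N$ as a product of values of cyclotomic polynomials. If $F$ is nonzero at the roots of a factor of degree $f$, then that factor contributes to the gcd at most a resultant, of size at most $\|F\|_1^f$. The other factors contribute at most $(p+1)^{o(m)}$. This proves 1).

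The image of $F$ on $\R^m$ has codimension $o(m)$. After changing $o(m)$ coordinates we may therefore write $\tau=F\tau'$. Approximate $\tau'$ by some $\theta(k)$, and take $j_i=(FB)(p)k$ and $j_0=(FA)(p)k$. This proves 2).
\end{proof}

For $(d_0,d_1)=(1,d)$, let $\bb$ be the ideal of all $B$ that occur in a relation $(A,B)$.

\begin{lemma}\label{random}
For each small $\varepsilon>0$ there is a random point $(\phi,c)\in L$, with shift-invariant law, such that $0\le\phi_r\le\varepsilon$ for all $r$ and
$$
\lim\E\,e((Fc)_0)=\begin{cases}0&\mbox{if }F\notin\bb,\\1+O_F(\varepsilon)&\mbox{if }F\in\bb.\end{cases}
$$
\end{lemma}
\begin{proof}
Let $j$ have independent digits, uniform on $\{0,\dots,T-1\}$, where $T=\lfloor\varepsilon(p-1)\rfloor$. Put $(\phi,c)=(\theta(j),\theta(dj))$. If $(A,F)$ is a relation, then $Fc=A\phi$, which gives the second case.

In general, let $\alpha_r\in[-\frac12,\frac12)$ represent $\theta_r(dF(p))$. The expectation is a product of normalized geometric sums. The $r$-th factor has size at most $(1+c_0T^2\alpha_r^2)^{-1/2}$, with $c_0>0$ absolute. If the limit is nonzero, then $\sum\alpha_r^2=O(p^{-2})$, so the integers $a_r=p\alpha_r-\alpha_{r+1}$ satisfy $\sum a_r^2=O(1)$. Since $\sum_{r=0}^{m-1}a_rp^{m-1-r}=N\alpha_0\equiv dF(p)$, we get $F\in\bb$.
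\end{proof}

The next lemma is a dynamical analogue of the terminal lemma of Morrison and Stevens \cite{MS}.

\begin{lemma}\label{pair}
Let $\mathfrak c$ be an ideal of $\Z[x^{\pm1}]$ with $\mathfrak c\cap\Z=0$, and let $Y\subseteq\T^\Z$ be its annihilator, with Haar measure. If the sums $S_n(c)=\sum_{r=1}^n(\{c_r\}-\frac12)$ are bounded in $L^2(Y)$, then $1+x^a\in\mathfrak c$ for some $a\ne0$.
\end{lemma}
\begin{proof}
The dual of $Y$ is $R=\Z[x^{\pm1}]/\mathfrak c$. Up to a constant factor, the Fourier coefficient of $S_n$ at $x^s$ is the sum of $1/k$ over the pairs $(r,k)$ with $1\le r\le n$, $k\in\Z$ and $kx^r=x^s$ in $R$. Suppose that $-1$ is not a power of $x$.

If $x$ has finite order, only $k=1$ occurs, and the coefficient at $1$ is unbounded.

If $x$ has infinite order, the integers that are powers of $x$ generate a cyclic subgroup of ${\mathbb Q}^*$. So they are either $1$ alone or the nonnegative powers of one integer $\lambda$ with $|\lambda|\ge2$. In both cases their reciprocals have a nonzero sum. The coefficient at $x^s$ tends to this sum as $\min(s,n-s)\to\infty$. Bessel's inequality then gives $\|S_n\|_2\to\infty$.
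\end{proof}

\section{The classification of the divisible codes}\label{sec-main}

We keep the setting of Section \ref{sec-prelim}-B. The argument rests on two lemmas, the first analytic and the second combinatorial.

\begin{lemma}\label{keyA}
Every pair $(d_0,d_1)$ in $D$ has a nonzero relation.
\end{lemma}
\begin{proof}
See Appendix I.
\end{proof}

\begin{lemma}\label{keyB}
For $1\le i\le t$, let $\gamma_i=A_i/B_i$ be in lowest terms over $\Z[x^{\pm1}]$, with $\gamma_i(1)=1$. Suppose that some $B_i$ has at least two terms. Suppose also that there is a constant $K$ such that, for all $\tau^1,\dots,\tau^t\in\R^\Z$ and all finite intervals $I$, the sequences $\phi^i=B_i\tau^i$ and $y=\sum A_i\tau^i$ satisfy
\begin{equation}\label{window}
\sum_{r\in I}\Big(\{y_r\}-\sum_i\{\phi^i_r\}\Big)\le\frac{|I|}2+K .
\end{equation}
Then there is an integer $a$ such that each $(1+x^a)\gamma_i$ has the form $x^b+x^c$.
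\end{lemma}
\begin{proof}
See Appendix II.
\end{proof}

\begin{lemma}\label{spec}
Let $(A_i,B_i)$ be a nonzero relation for $(d_0,d_i)$, supported in a subgroup $\Gamma'\cong\Z^k$ with $k\ge1$. Let $\beta:\Gamma'\to\Z$ be a surjective homomorphism that is injective on the supports. Then the functions $\gamma_i=\beta(A_i)/\beta(B_i)$, written in lowest terms, satisfy $\gamma_i(1)=1$ and (\ref{window}).
\end{lemma}
\begin{proof}
Write $(\beta(A_i),\beta(B_i))=F_i\cdot(A_i',B_i')$ with $A_i',B_i'$ coprime. Let the $\tau^i\in\R^\Z$ be periodic. Solve $F_i\tilde\tau^i=\tau^i$ in $\R^\Z$, and pull $\tilde\tau^i$ back to $\Gamma'$.

The kernel of $\Gamma'\to\Z/m$ is a lattice whose minimum distance tends to infinity. Its Voronoi cell is convex and contains arbitrarily large balls, so only a vanishing proportion of its points lie near the boundary. Use this cell to copy $\tilde\tau^i$ onto each coset of the image of $\Gamma'$ in $\Z/m$. By Lemma \ref{rel} we obtain an admissible point. Its limit law is that of $(B_1'\tau^1,\dots,B_t'\tau^t,\sum A_i'\tau^i)$ over one period.

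So (\ref{window}) holds with $K=0$ over a period. Repeating an arbitrary window periodically gives (\ref{window}) in general.

Finally, take one $\tau^i$ constant and the others zero. If $A_i'(1)\ne B_i'(1)$, subtracting a constant point gives the limit law $(0,\dots,0,\frac34)$, against (\ref{lim}). So $A_i'(1)=B_i'(1)$, and this value is nonzero by coprimality.
\end{proof}

\begin{lemma}\label{two}
If $1,d\in D$, then (\ref{quad}) holds for some $a$.
\end{lemma}
\begin{proof}
\emph{Step 1: the shape of the relation.} Let $(A,B)$ be a nonzero relation for $(1,d)$. By Lemma \ref{rel}, both $A$ and $B$ are nonzero. Choose $\beta$ injective on all sums of at most seven elements of the supports and their negatives. Put $\gamma=\beta(A)/\beta(B)$.

Either $\gamma$ is a power of $x$, or Lemma \ref{keyB} applies to $\gamma$ or to $1/\gamma$. In every case there is an identity
$$
\beta(A)(1+x^a)=\beta(B)(x^b+x^c).
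$$
It involves four translates of $\beta(A)$ and $\beta(B)$. Join two of them when their supports meet. If the resulting graph is connected, then $a,b,c$ are images of sums of at most three differences of support elements, and the identity lifts to $\Gamma$. Otherwise the translates cancel in pairs. Then $\beta(A)$ is a translate of $\beta(B)$, and this also lifts. Hence
\begin{equation}\label{lift}
A(1+x^a)=B(x^b+x^c)\quad\mbox{for some }a,b,c\in\Gamma .
\end{equation}

If $A=x^iB$, then $B(p)(d-p^i)\equiv0$. Lemmas \ref{rel} and \ref{nearlin} give $d\equiv p^i$, and we are done.

Otherwise write $A/B=A_0/B_0$ in lowest terms, over a finitely generated group $\Gamma'$ that contains all the exponents involved. After replacing $d$ by $1/d$ if necessary, we may assume that $B_0$ has at least two terms. Since $B_0$ divides $1+x^a$, we have $a\ne0$. Let $g$ generate the maximal cyclic subgroup of $\Gamma'$ containing $a$. We may take $B_0$ to be a polynomial in $X=x^g$.

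Every relation $(A',B')$ satisfies $A'B=AB'$, by Lemma \ref{rel}. So $\bb\subseteq(B_0)$. It remains to remove the common factor of $A$ and $B$.

\emph{Step 2: $\bb$ contains some $1+X^n$.} Let $Y\subseteq\T^\Gamma$ be the annihilator of $\bb$. As $\varepsilon\to0$, the finite marginals of the vector $c$ in Lemma \ref{random} tend to those of Haar measure on $Y$. Each single coordinate is uniform.

By (\ref{lift}), either $A_0=x^{f_1}A_1(X)$, or $A_0=x^{f_1}+x^{f_2}$ with $f_1-f_2\notin\Z g$. Let $\tau$ be a real solution of $B_0\tau=0$ on the line $\Z g$, restricted to $I=\{g,2g,\dots,ng\}$ and set to zero elsewhere. For some $K$ independent of $n$ and $\tau$:
\begin{itemize}
\item $B_0\tau$ has at most $K$ nonzero entries;
\item apart from $K$ entries, $A_0\tau$ equals a sequence $u$ supported on the one or two segments $I-f_i$, and on each of them $u$ is the restriction of a solution of $B_0u=0$.
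\end{itemize}
Let $S(c)$ be the sum of $\{c_r\}-\frac12$ over these segments. We claim that
\begin{equation}\label{ground}
S(c+u)-S(c)\le2K\quad\mbox{for almost all }c\in Y .
\end{equation}
Suppose not. Then the difference exceeds $2K+\eta$, for some $\eta>0$, on an open set $O$ of positive measure that depends on finitely many coordinates. Choose a subset of $\Z/m$ of positive density at which the translates of the supports of $B_0\tau$, $A_0\tau$ and $u$ are disjoint. Start from the point $(\phi,c)$ of Lemma \ref{random}. At each chosen place where the translate of $c$ lies in $O$, add the translate of $(B_0\tau,A_0\tau)$.

The result is admissible by Lemma \ref{rel}. Each addition gains more than $2K+\eta$ on the segments and loses at most $2K$ at the exceptional entries. So the left side of (\ref{lim}) is at least $\frac12-\varepsilon+\eta'$, where $\eta'>0$ does not depend on $\varepsilon$. This contradiction proves (\ref{ground}).

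The real solutions of $B_0\tau=0$ are periodic, and their images modulo $1$ form a torus. Average (\ref{ground}) over this torus. Since $A_1$ is coprime to $B_0$, every entry of $u$ on the segments is uniform, so $S(c)\ge-2K$.

If there is a second segment, we can add to $c$ any solution of $B_0u=0$ supported on its line, because $\bb\subseteq(B_0)$. Averaging over these solutions removes that segment from $S$. Replacing $c$ by $-c$ gives the opposite bound. Lemma \ref{pair}, applied to $\bb\cap\Z[X^{\pm1}]$, now shows that $\bb$ contains some $1+X^n$.

\emph{Step 3: conclusion.} The polynomial $B_0$ divides both $1+X^n$ and $1+x^a$. So $ng$ and $a$ have a common odd multiple $ka$, and $1+x^{ka}\in\bb$. Put $F=(1+x^{ka})/(1+x^a)$. By (\ref{lift}),
$$
F(p)\big(d(1+p^a)-p^b-p^c\big)\equiv0\pmod N .
$$
The integer $F(p)=1-p^a+\dots+p^{(k-1)a}$ is odd and divides $1+p^{ka}$. It is therefore coprime to $N$, and (\ref{quad}) follows.
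\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $p>C$, and let all prime factors of $m$ exceed $C$. Let $D$ be any nonempty set of exponents congruent to $1$ modulo $p-1$. Then all weights of $\C_D$ are divisible by $p^{(m-1)/2}$ if and only if there is a unit $u$ modulo $p^m-1$ such that every element of $D$ has the form
$$
u\,p^i\,(p^{2k}+1)/2 .
$$
\end{theorem}
\begin{proof}
Sufficiency is Lemma \ref{forms}. If necessity fails for every $C$, we obtain a sequence as in Section \ref{sec-prelim}-B in which no $D$ is quadratic. We may assume that $1\in D$.

Lemma \ref{two} holds for every choice of $d$ along the sequence, and hence for all $d\in D$ at once. Powers of $p$ satisfy (\ref{quad}) for every $a$, and the sign of $a$ is immaterial. As $D$ is not quadratic, there are $d_1,d_2\in D$, neither a power of $p$, with
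$$
d_i(1+p^{a_i})\equiv p^{b_i}+p^{c_i},\qquad a_1\ne\pm a_2,\qquad a_i\ne\pm(b_i-c_i).
$$
Choose $\beta$ so that these inequalities persist and Lemma \ref{spec} applies. Identify the exponents with their images in $\Z$. Put $\gamma_0=1$ and $\gamma_i=(x^{b_i}+x^{c_i})/(1+x^{a_i})$.

The function $\gamma_1$ is not a power of $x$. So $\gamma_1$ or $1/\gamma_1$ has a denominator with at least two terms. Apply Lemmas \ref{spec} and \ref{keyB} to the three exponents $1,d_1,d_2$, with $1$ or $d_1$, respectively, in the role of $d_0$. We get $\gamma_i=w_i/w_0$ for $i=1,2$, where each of $w_0,w_1,w_2$ has the form $x^b+x^c$.

The polynomials $1+x^n$ with $n\ge0$ are multiplicatively independent modulo monomials. Indeed, for $n\ge1$ a primitive $2n$-th root of unity is a root of $1+x^n$ and of no earlier one. Hence $w_0$ is a monomial times $1+x^{|a_i|}$, both for $i=1$ and for $i=2$. This contradicts $a_1\ne\pm a_2$.
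\end{proof}

A unit $d$ modulo $N$ is called \emph{three-valued} if $\sum_x\psi(x^d+ux)$ takes exactly three values as $u$ runs over $\gf_q^*$. These values exceed the cross-correlation values by $1$.

\begin{corollary}\label{three}
Let $p$ and $m$ be as in Theorem \ref{main}. Every three-valued $d$ satisfies $d\equiv p^ie_k/e_l\pmod N$ for some $i,k,l$. If $m$ is prime, the three values are $0$ and $\pm p^{(m+1)/2}$.
\end{corollary}
\begin{proof}
We use the following results of \cite{Katz12,Katz15}. We have $d\equiv1\pmod{p-1}$, and the values are integers $\alpha>0>\alpha'$ and $0$. Their $p$-adic valuations are at least $m/2$. Moreover,
$$
V:=\#\{x\in\gf_q:x^d+(1-x)^d=1\}=\alpha+\alpha'-\alpha\alpha'/q .
$$
So $\{1,d\}$ is divisible, and Theorem \ref{main} gives the first claim.

Let $m$ be prime. We may take $d=e_k/e_l$, where $k\not\equiv\pm l\pmod m$ because $d$ is not a power of $p$. Let $\sigma$ and $\rho$ be the $p^{2l}$-th and $p^{2k}$-th power maps. Take a solution $x\ne0,1$. Write $x$, $1-x$ and $-1$ as $\lambda_iv_i\sigma(v_i)$ for $i=1,2,3$, with $\lambda_i\in\gf_p^*$.

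For the bilinear form $\sum\lambda_iX_iY_i$, the vector $v$ is orthogonal to $\sigma v$ and to $\rho v$. Hence so is $\sigma\rho v$. It follows that either $\sigma v$ is proportional to $\rho v$, or $\sigma\rho v$ is proportional to $v$. In both cases $v$ is proportional to a vector over $\gf_p$, so $x\in\gf_p$. Thus $V=p$.

By Lemma \ref{forms}, $\alpha=p^i$ and $\alpha'=-p^j$ for some $i,j>m/2$. The equation $p^i+p^{i+j-m}=p^j+p$ forces $i=j=(m+1)/2$.
\end{proof}

\begin{example}
The five-weight code of \cite{ZDLZ} has $D=\{1,e_k,e_{2k}\}$, and its weights are multiples of $p^{(m-1)/2}$. Over the fields of Theorem \ref{main}, any code $\C_D$ whose nonzero weights are among those five is therefore quadratic.
\end{example}

\begin{example}
Some lower bound on $p$ is necessary. For $p=3$, the exponent $d=2\cdot3^{(m-1)/2}+1$ is three-valued \cite{DHKM}. For $m\ge5$, the residue of $d(3^a+1)$ always has digit sum $4$ or $6$, so (\ref{quad}) fails.
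\end{example}

\section{Summary and concluding remarks}\label{sec-end}

For large $p$, and for $m$ without small prime factors, we have determined all codes $\C_D$ whose weights are divisible by $p^{(m-1)/2}$. They are exactly the codes given by quadratic forms.

The result has three limitations. The constant $C$ comes from a compactness argument and has not been computed. Degrees $m$ with a small prime factor are not covered. Finally, Corollary \ref{three} does not decide which ratios $e_k/e_l$ are three-valued. Up to equivalence, the known cases are $l=0$ and $k=3l$. Over our fields, the completeness of Trachtenberg's list is now a question about the ranks in the pencils of quadratic forms $\tr(\delta x^{p^{2k}+1}+\delta'x^{p^{2l}+1})$.

\section*{Appendix I}

\emph{Proof of Lemma \ref{keyA}:} We may take $(d_0,d_1)=(1,d)$. Suppose that there is no nonzero relation. This hypothesis and (\ref{lim}) are both symmetric in the two blocks. In Lemma \ref{random}, the pairs $(c_r,c_{r'})$ with $r\ne r'$ then converge to the uniform law on $\T^2$, uniformly in $r$ and $r'$.

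Take a subgroup of $(\Z/N)^2$ that contains $(1,d)$ and such that every point $(\theta(j),\theta(j'))$ coming from it is admissible. The group generated by $(1,d)$ is one example. Let $\Lambda\subset\R^{2m}$ be the lattice of all lifts of these points. It is shift-invariant. Put
$$
\kappa=\lim\log_q[\Lambda:\Z^{2m}]\ge1 .
$$
Below, $|\cdot|$ denotes the Euclidean norm.

\subsection*{A. A large supply of admissible points}

Let $\varrho(s)=\sum_{v\in\Lambda}\exp(-|v|^2/2s^2)$. Poisson summation gives $\varrho(s)\ge(2\pi s^2)^m[\Lambda:\Z^{2m}]$. The map $v\mapsto(pv_r-v_{r+1})$, applied to each block, embeds $\Lambda$ in $\Z^{2m}$ and has norm at most $p+1$. So $\log\varrho(1/p)=O(m)$.

Let $u$ be the random vector in $\Lambda/s$ with probabilities proportional to $\exp(-|u|^2/2)$, and let $\Sigma$ be its covariance matrix. Then $\mathop{\rm tr}\Sigma$ is the derivative of $\log\varrho$ with respect to $\log s$. We can therefore fix $s\in[1/p,1/\log p]$ such that
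\begin{equation}\label{trace}
\mathop{\rm tr}\Sigma\ge(\kappa-o(1))m .
\end{equation}
The matrix $\Sigma$ commutes with the shift. Poisson summation also gives $M(w):=\E\exp\langle w,u\rangle\le\exp(|w|^2/2)$. Hence $0\preceq\Sigma\preceq I$ and $\E\exp(|u|^2/4)\le2^m$.

\emph{Claim 1.} If $z\in\R^{2m}$ is random and $\E|z|^2=O(m)$, then $\Sigma z$ is admissible.

Regev and Stephens-Davidowitz \cite[Corollary 3.2]{RS} proved that the covariance matrix of a discrete Gaussian on any coset of a lattice dominates the one on the lattice itself. Equivalently, the Hessian of $\log M$ dominates $\Sigma$ everywhere.

Let $|w|^2=m$, and let $\E_w$ denote expectation after tilting by $\exp\langle w,u\rangle$. It follows that $\langle w,\E_wu\rangle\ge\langle w,\Sigma w\rangle$. By Jensen's inequality and $M(w)\ge1$,
$$
\exp(\E_w|u|^2/8)\le\E\exp(|u|^2/8+\langle w,u\rangle)\le2^m\exp(2m),
$$
so $\E_w|u|^2\le22m$.

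Let $\mathcal K$ be the convex set of means of distributions on $\Lambda/s$ with second moment at most $22m$. By separation, for $\lambda>0$,
$$
\mathop{\rm dist}(\Sigma z,\lambda\mathcal K)\le\sup_{|w|^2=m}\frac{\big(\langle w,\Sigma z\rangle-\lambda\langle w,\Sigma w\rangle\big)^+}{\sqrt m}\le\frac{|z|^2}{4\lambda\sqrt m}.
$$
Take $k=\lceil s^{-3/2}\rceil$ and $\lambda=ks$. Adding $k$ independent samples (Maurey's argument) shows that each point of $\lambda\mathcal K$ lies within $(22ks^2m)^{1/2}$ of $\Lambda$. Since $s\to0$, the claim follows.

\subsection*{B. A local obstruction}

Write $w=(w',w'')$ for the two blocks of a vector, and put $\sigma=1/200$.

\emph{Claim 2.} Let $w=\Sigma f$ with $|f|=O(1)$, and suppose that $w_0''\to-1$. Then it cannot happen that $|w_g'|\le\sigma$ for all $g$ except at most one $g_0$, at which $w'_{g_0}>0$.

Suppose that it does. Fix a small $\eta>0$, and take $(\phi,c)$ from Lemma \ref{random}, with $c_r\in[0,1)$. Let the $\omega_r$ be independent of $c$ and of each other, equal to $1$ with probability $0.9$ and to $-9$ otherwise. Thus $\E\omega_r=0$. Put $z_r=\omega_r$ if $c_r\le\eta/2$, and $z_r=0$ otherwise.

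The convolution $w*z$ equals $\Sigma(f*z)$. By Claim 1, the point
$$
(\phi,c)+\eta\,(w'*z,\ w''*z)+(\eta/10,\eta/10)
$$
is admissible. Put
$$
\zeta=\sum_{g\ne0}w_g''z_{-g},\qquad\zeta'=\sum_{g\ne g_0}w_g'z_{-g}.
$$
Pass to a joint limit in law at the coordinate $r=0$, and drop the index. Implied constants depend only on the bound for $|f|$.

\emph{The second block.} Here $Y=c+\xi$, where $\xi=\eta(\zeta-z)+\eta/10$. The variable $c$ is uniform, $\E\xi\ge0$ and $\E\xi^2=O(\eta^2)$. Pairwise independence gives $\E[\zeta^2\mid c]=O(\eta)$. We have
$$
\E\{Y\}\ge\tfrac12+\Pr(c+\xi<0)-\Pr(c+\xi\ge1)-O(\eta^2).
$$
The first event occurs when $z=1$ and $\zeta<0.4$. So its probability is at least $0.45\eta-O(\eta^2)$.

The second event requires $|\xi|\ge\frac12$, or $1-c\le\eta/5$, or $\eta\zeta\ge(1-c)/2>\eta/10$. By Chebyshev's inequality, the last case has probability $O(\int_{\eta/5}^1\eta^3t^{-2}dt)=O(\eta^2)$. Hence
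$$
\E\{Y\}\ge\tfrac12+0.25\eta-O(\eta^2).
$$

\emph{The first block.} We have $\E|\Phi|\le\varepsilon+0.1\eta+O(\eta^{3/2})$. The event $\Phi<0$ requires $z_{-g_0}=-9$, which has probability $0.05\eta$, or $|\zeta'|>20\sigma$.

To bound the latter, return to the finite sums. Put
$$
a_g=w_g'z_{-g}\quad(g\ne g_0),\qquad Q=\sum_ga_g^2,\qquad R=\sum_{g\ne g'}a_g^2a_{g'}^2 .
$$
Pairwise independence gives $\E R=O(\eta^2)$. Since $|a_g|\le9\sigma$, we have $Q^2\le81\sigma^2Q+R$. So $\Pr(Q>100\sigma^2)=O(\eta^2)$. Also $\E(\zeta'^2-Q)^2=2\E R$, so $\Pr(|\zeta'|>20\sigma)=O(\eta^2)$. Therefore
$$
\E\{\Phi\}\le\E|\Phi|+\Pr(\Phi<0)\le\varepsilon+0.15\eta+O(\eta^{3/2}).
$$
For small $\eta$ and $\varepsilon=\eta^2$, the two estimates contradict (\ref{lim}). This proves the claim.

\subsection*{C. Conclusion}

The entries of $\Sigma$ converge to those of a translation-invariant operator $P$ on $\ell^2(\Gamma)^2$, with $0\preceq P\preceq I$. Let $\delta_g$ be the indicator of $g$. After scaling, Claim 2 says that each $w=Pf$ with $f$ finitely supported satisfies
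\begin{equation}\label{cone}
w_0''\ge-\sigma^{-1}\|w'-\lambda\delta_g\|_\infty\qquad(g\in\Gamma,\ \lambda\ge0).
\end{equation}
Take $\lambda=0$ and apply the Hahn--Banach theorem in $c_0(\Gamma)$. By translation invariance, there is $\nu=\sum\nu_gx^g\in\ell^1(\Gamma)$ with $w''=\nu w'$ on the range of $P$.

The Fourier multiplier of $P$ is thus a $2\times2$ matrix of rank at most one, and hence of trace at most one, almost everywhere. By (\ref{trace}), its trace has integral at least $\kappa$. It follows that $\kappa=1$ and that $P$ is the orthogonal projection onto the graph of $\nu$. Applying (\ref{cone}) to $(\delta_g,\nu\delta_g)$ gives $\nu_g\ge0$.

Interchanging the blocks shows that $\nu$ has an inverse in $\ell^1(\Gamma)$ that is also nonnegative. Hence $\nu=\lambda x^a$ for some $\lambda>0$ and $a\in\Gamma$.

For $f=(\delta_0,\nu\delta_0)$ we now have $|\Sigma f-f|^2\le|f|^2-\langle\Sigma f,f\rangle\to0$. By Claim 1, the point $(z,\lambda x^az)$ is admissible whenever the $z_r$ are independent and bounded with mean zero. Given $\xi\in[0,1]^m$, we can choose such a $z$ with $z_r=\xi_r$ with probability as close to $1$ as we wish. So $(\xi,\lambda x^a\xi)$ is admissible for every $\xi\in[0,1]^m$.

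If $\lambda\ne1$, then constant vectors $\xi$ and the constant points $(s,s)$ generate $(0,\frac34)$, against (\ref{lim}). Thus $\lambda=1$.

The whole argument therefore applies to the subgroup generated by $(1,d)$ and $(1,p^a)$. Its order is $Nh$, where $h$ is the additive order of $d-p^a$. The equality $\kappa=1$ gives $h=q^{o(1)}$, and Lemma \ref{nearlin} gives $d\equiv p^a$. This is a nonzero relation, a contradiction. \hfill$\blacksquare$

\section*{Appendix II}

\emph{Proof of Lemma \ref{keyB}:} Let $B$ be the least common multiple of the $B_i$.

\subsection*{A. The denominator}

The sequences $\sum A_i\tau^i$, taken modulo $1$ with all $B_i\tau^i$ integral, form the annihilator $Y$ of the ideal $(B)$. Apply (\ref{window}) to $c$ and to $-c$. It shows that the sums in Lemma \ref{pair} are bounded by $K$ for almost all $c\in Y$. So $B$ divides some $1+x^a$. Take $a>0$ minimal, and put $D_i=(1+x^a)\gamma_i$. Then $D_i\in\Z[x^{\pm1}]$ and $D_i(1)=2$.

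Let $\mathcal Y$ be the space of real solutions of $Bc=0$. Its elements satisfy $c_{r+a}=-c_r$. By the minimality of $a$, the functionals $c_r$ and $c_0$ on $\mathcal Y$ are proportional only when $a\mid r$. So we can fix $c\in\mathcal Y$ that vanishes exactly on $a\Z$.

\subsection*{B. A sign inequality}

For any real $\phi=(\phi^i)$ we can solve $B_i\tau^i=\phi^i$. The resulting $y$ can be changed by an arbitrary element of $\mathcal Y$. Hence $u_j=y_{ja}$ can be any solution of
\begin{equation}\label{rec}
u_j+u_{j+1}=\sum_i(D_i\phi^i)_{ja}.
\end{equation}
Let $\phi\ge0$. Apply (\ref{window}) to $(\varepsilon^2\phi,\ \varepsilon c+\varepsilon^2y)$, and let $\varepsilon\downarrow0$. In each period, exactly half of the entries of $c$ outside $a\Z$ are negative. So for every interval $J$ of even length,
\begin{equation}\label{signs}
\#\{j\in J:u_j<0\}\le|J|/2+K .
\end{equation}

From now on $\phi\ge0$ is finitely supported. The solutions of (\ref{rec}) are $u_j=(-1)^j(v_j-z)$ with $z\in\R$. Here $v$ depends linearly on $\phi$, equals $0$ for $j\ll0$, and equals a constant $T(\phi)$ for $j\gg0$. For $z$ different from all $v_j$, put
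$$
\Delta(z)=\tfrac12\sum_j(\sgn u_j+\sgn u_{j+1}).
$$
This is a finite sum with an integer value.

We claim that $\Delta(z)\ge0$. Both tails of $u$ alternate with nonzero amplitude. A distant translate of $(\phi,u)$, with suitable parity and multiplied by a suitable positive number, therefore continues the right tail of $u$. We can join any number of copies in this way, and their values of $\Delta$ add. A negative value would contradict (\ref{signs}).

Next, $\Delta(z)$ is odd exactly when $z$ lies between $0$ and $T(\phi)$. Integrating term by term gives
$$
\int\Delta(z)\,dz=\sum_j\sum_i(D_i\phi^i)_{ja}=:M(\phi).
$$
Hence $|T(\phi)|\le M(\phi)$. If equality holds, then $\Delta$ is the indicator of the interval between $0$ and $T(\phi)$.

\subsection*{C. Isolating two coordinates}

Let $\phi$ be a single unit entry, at position $g$ of block $i$. Then $M(\phi)$ is the sum of the coefficients of $D_i$ on $g+a\Z$, and $T(\phi)$ is their alternating sum. These sums $M$ are nonnegative integers, and they add up to $2$ as $g$ runs over the residues modulo $a$. Also $T\equiv M\pmod2$.

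Some $\gamma_i$ is not a Laurent polynomial. So $1+x^a$ does not divide that $D_i$, and $T\ne0$ for some $g$. For this $i$ and $g$ we get $|T|=M$. Let $(S_j)$ be the corresponding sequence $v$. It is integral, and its two tails are different constants.

Take $n$ large. Let $\phi$ have positive entries $\phi_k$, linearly independent over ${\mathbb Q}$, at the positions $g+2ka$ of block $i$ for $|k|\le n$. Then $|T(\phi)|=M(\phi)$ and
$$
v_j=\sum_{|k|\le n}\phi_kS_{j-2k}.
$$
Thus $v_j=v_0$ if and only if $S_{j-2k}=S_{-2k}$ for all $|k|\le n$. Comparing the tails bounds $|j|$ independently of $n$. For large $n$, the equality then holds for all $k\in\Z$. A sequence with different tails is not periodic, so at most one index $j$ of each parity satisfies $v_j=v_0$. In particular, $v_0\ne0$ and $v_0\ne T(\phi)$.

Near $z=v_0$ the function $\Delta$ is therefore constant and at most $1$. But as $z$ passes $v_0$, it changes by $-2\sum_{v_j=v_0}(-1)^j$. So the indices with $v_j=v_0$ are $0$ and exactly one odd integer $s$.

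By (\ref{rec}),
$$
u_0+u_s=\sum_i(E_i\phi^i)_0,\qquad\mbox{where }E_i=(1+x^{sa})\gamma_i\in\Z[x^{\pm1}].
$$
This sum vanishes for our $\phi$. Suppose that some $E_i$ has a negative coefficient. Add a small positive entry to $\phi^i$ at that position. Then $u_0+u_s<0$, and some $z$ near $v_0$ makes both $u_0$ and $u_s$ negative while all other signs stay as before. This lowers $\Delta$ by $2$ and makes it negative, which is impossible.

So each $E_i$ has nonnegative integer coefficients, and their sum is $E_i(1)=2$. Hence $E_i=x^b+x^c$ for some $b$ and $c$. \hfill$\blacksquare$

\end{document}
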